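\documentclass[a4paper,11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[scale=0.75,hcentering]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eqdef}{\mathrel{\triangleq}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\tT}{\boldsymbol{T}}
\newcommand{\tP}{\boldsymbol{P}}
\newcommand{\tR}{\boldsymbol{R}}
\newcommand{\vv}{\boldsymbol{v}}
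\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\hook}{\mathbin{\lrcorner}}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title[The Comon Rank Gap in a Fixed Dimension]
{The Comon Rank Gap Can Be Positive in Dimension Seven and Is Unbounded in Dimension Eighteen}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{symmetric tensor, CP rank, symmetric rank, Comon rank gap,
Waring rank, complete intersection, Cayley--Bacharach relation}

\begin{document}
\begin{abstract}
The Comon rank gap measures how far the symmetric rank of a symmetric
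tensor exceeds its CP rank. The smallest dimension in which a positive gap
has been reported is $27$. We show that a general linear combination of the
sixth powers of the $64$ common zeros of six general quadrics in seven
variables has symmetric rank $64$ and CP rank at most $63$. Other complete
intersections show that the gap is unbounded in every fixed dimension
$n\ge18$, where it is at least a constant times $d^{\,n-2}$ for suitable
tensors of every large order $d$. The tensors can be taken rational, and
the results hold over the real and the complex numbers.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
Let $\FF\in\{\RR,\CC\}$ and $\tT\in\Sym^d(\FF^n)$. The CP rank
$r_\FF(\tT)$ is the least number of rank-one tensors whose span contains
$\tT$. The symmetric rank $s_\FF(\tT)$ is defined in the same way with
powers $\vv^{\otimes d}$. Following \cite{Li26}, we call
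\[
\Delta_\FF(\tT)\eqdef s_\FF(\tT)-r_\FF(\tT)\ge0
\]
the \emph{Comon rank gap}. \emph{Comon's conjecture} \cite{CGLM08} predicted
that it always vanishes. Over $\CC$ it does vanish when the CP rank is at
most the order \cite{ZHQ16}, and hence whenever $n=2$. It also vanishes when
the CP rank exceeds the flattening rank by at most one \cite{Friedland16},
and when $(n,d)=(4,3)$ \cite{Seigal20}. Other cases are surveyed in
\cite{CMM18}.

The known counterexamples over $\RR$ and $\CC$ come from the symmetric
adjoins of Shitov \cite{Shitov18}; see \cite{Draisma24} for an erratum to
the original example and \cite[Table~1]{Lovitz26} for a list of the later
ones. Adjoining introduces a new variable for every adjoined slice, so the
examples have large dimension. The real examples of orders four and six in
\cite{Shitov20,WS23} have dimensions $208$ and $5178$. The smallest dimension
so far is $27$, attained by the cubic of Lovitz \cite{Lovitz26}. Li
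\cite{Li26} proved that two and three copies of this cubic have gaps two and
three, in dimensions $54$ and $81$, and asked for unbounded gaps in order
three. Since direct sums raise the dimension with the gap, these results
leave a basic question open:
\begin{equation}\label{eq:question}
\textit{How small can $n$ be if $\Delta_\FF(\tT)>0$, and is
$\Delta_\FF(\tT)$ bounded in terms of $n$?}
\end{equation}

We approach this question without adjoining. Let $\Gamma\subset\PP^{n-1}$ be
a finite set with Hilbert function $h$, and let $\tT$ be a general linear
combination of the $d$th powers of its points. It is elementary that
\[
r(\tT)\le h(d-1),\qquad s(\tT)\le h(d).
\]
We prove that the second bound is an equality for suitable complete
intersections with $h(d-1)<h(d)$. This gives the following theorem.

\begin{theorem}[Gaps in a fixed dimension]\label{thm:main}
In each of the following cases there is a concise tensor
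$\tT\in\Sym^d(\QQ^n)$ with the stated property for both $\FF=\RR$ and
$\FF=\CC$.
\begin{enumerate}
\item For $n=7$ and $d=6$, we have
\[
r_\FF(\tT)\le63<64=s_\FF(\tT).
\]
\item For every fixed $n\ge18$ and every sufficiently large $d$, we have
\[
\Delta_\FF(\tT)\ge c_n\,d^{\,n-2},
\]
where $c_n>0$ depends only on $n$.
\item For every $d\ge15$ and some $n\le72$, we have $\Delta_\FF(\tT)\ge1$.
\end{enumerate}
\end{theorem}

Thus the least dimension in which Comon's conjecture fails over $\CC$ lies
between three and seven, and the second part of \eqref{eq:question} has a
negative answer. Our CP decompositions are symmetric in all modes but one,
and for such decompositions the exponent $n-2$ is optimal
(Remark~\ref{rem:optimal}). The orders in (ii) grow, so the theorem does not
settle the third-order problem of \cite{Li26}.

Section~\ref{sec:construction} gives the construction, and
Section~\ref{sec:residual} proves two estimates that apply to every complete
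intersection. Section~\ref{sec:seven} proves (i), and
Section~\ref{sec:large} proves (ii) and (iii).

\section{The construction and its upper bounds}\label{sec:construction}
\subsection{Notation and elementary facts}
We work over $\CC$ unless a field is named. Let
$S\eqdef\CC[x_0,\ldots,x_m]$, where $m\eqdef n-1$, and put
$\sigma_k\eqdef\dim S_k$. Each point of $\PP^m$ under consideration is given
a fixed representing vector $\vv$, and $\vv^k$ stands for $\vv^{\otimes k}$.
A form $F\in S_k$ acts on symmetric tensors by the contraction
$F\hook\vv^d=F(\vv)\vv^{d-k}$.

For $\tP\in\Sym^d(\CC^n)$, let $\Ann(\tP)$ be the ideal of forms that
annihilate $\tP$, and set
\[
\rho_k(\tP)\eqdef\sigma_k-\dim\Ann(\tP)_k .
\]
This is the rank of the \emph{catalecticant}
$(F,G)\mapsto FG\hook\tP$ on $S_k\times S_{d-k}$. Hence
$\rho_k=\rho_{d-k}$. The tensor is \emph{concise} when $\rho_1=n$.

For a finite subscheme $Z\subset\PP^m$ with saturated ideal $I_Z$, let
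$\spn{Z}_k\subseteq\Sym^k(\CC^n)$ be the space annihilated by $(I_Z)_k$. If
$Z$ is reduced, this space is spanned by the $k$th powers of its points. The
Hilbert function $h_Z(k)\eqdef\dim\spn{Z}_k$ is nondecreasing and at most
$\len Z$. It is zero for $k<0$.

\subsection{General complete intersections}
Fix $m\ge2$ and integers $e_1,\ldots,e_m\ge2$. Put
\[
e\eqdef\max_ie_i,\qquad N\eqdef\prod_ie_i,\qquad D\eqdef\sum_i(e_i-1).
\]
Let $\Gamma\subset\PP^m$ be the common zero set of general forms
$f_i\in S_{e_i}$, and write $h\eqdef h_\Gamma$.

\begin{proposition}[Classical facts on complete intersections]
\label{prop:classical}
The set $\Gamma$ has $N$ points and $I_\Gamma=(f_1,\ldots,f_m)$. Moreover,
the following statements hold.
\begin{enumerate}
\item The value $h(k)$ is the number of
$\alpha\in\prod_i\{0,\ldots,e_i-1\}$ with $|\alpha|\le k$. In particular,
\begin{equation}\label{eq:duality}
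h(k)+h(D-1-k)=N.
\end{equation}
\item Every $\Omega\subseteq\Gamma$ satisfies
$h_\Omega(k)=\min\{|\Omega|,h(k)\}$. Thus a form of degree $k$ outside
$I_\Gamma$ has at most $h(k)-1$ zeros on $\Gamma$.
\item There are nonzero scalars $\mu_{\vv}$ with the following property. A
relation $\sum_{\vv\in\Gamma}\lambda_{\vv}\vv^k=0$ holds if and only if
$\lambda_{\vv}=\mu_{\vv}G(\vv)$ on $\Gamma$ for some $G\in S_{D-1-k}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first assertion and (i) follow from Bertini's theorem and the Koszul
resolution.

Item (ii) is the uniform position principle. The forms
$f_1,\ldots,f_{m-1}$ define a smooth irreducible curve, and $\Gamma$ is a
general hyperplane section of its $e_m$th Veronese embedding. For an
irreducible complex projective curve, the monodromy group of the hyperplane
sections is the full symmetric group
\cite{Harris80}, \cite[Chapter~III, \S1]{ACGH85}. Hence subsets of $\Gamma$
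of equal size impose equally many conditions on $S_k$.

Item (iii) is the Cayley--Bacharach theorem \cite{EGH96}. To derive it,
note that $h(D-1)=N-1$. There is therefore one relation $(\mu_{\vv})$ in
degree $D-1$, and it has no zero entry by (ii). Multiplying it by the forms
of degree $D-1-k$ gives $h(D-1-k)=N-h(k)$ independent relations in degree
$k$.
\end{proof}

We may assume that the $f_i$ are rational and that every point of $\Gamma$
is real. Indeed, the forms $\prod_{a=1}^{e_i}(x_i-ax_0)$ meet transversally
in $N$ real points. This persists under small real perturbations, and the
small rational perturbations are Zariski dense.

\subsection{The tensors}
Let $d\le D$, and let $\tT$ be a general element of $\spn{\Gamma}_d$. This
space is defined over $\QQ$, so $\tT$ may be taken rational.

\begin{lemma}[Upper bounds]\label{lem:upper}
For $\FF\in\{\RR,\CC\}$, we have $r_\FF(\tT)\le h(d-1)$ and
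$s_\FF(\tT)\le h(d)$.
\end{lemma}
\begin{proof}
The space $\spn{\Gamma}_d$ has a basis of $h(d)$ real powers, which gives
the second bound. For the first, choose points
$\vv_1,\ldots,\vv_{h(d-1)}$ of $\Gamma$ whose $(d-1)$th powers span
$\spn{\Gamma}_{d-1}$. Since $\tT\in\CC^n\otimes\spn{\Gamma}_{d-1}$, we have
\begin{equation}\label{eq:cp}
\tT=\sum_i\vw_i\otimes\vv_i^{d-1}
\end{equation}
for some vectors $\vw_i$, which are real when $\tT$ is real.
\end{proof}

Since $s_\RR\ge s_\CC$, it remains to prove $s_\CC(\tT)\ge h(d)$ for
appropriate degrees.

\begin{remark}[Relation to earlier constructions]
Decompositions of the form \eqref{eq:cp} were studied by Gesmundo, Oneto, and
Ventura \cite{GOV19}. Lovitz also saves terms by using relations among
squares to change a single mode \cite[Section~4]{Lovitz26}. In that work the
symmetric lower bound comes from adjoined slices. Here it comes from the
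equations of $\Gamma$ and the generality of $\tT$.
\end{remark}

\section{Symmetric decompositions and their residuals}\label{sec:residual}
\subsection{The residual of a short decomposition}
Suppose that $s_\CC(\tT)<h(d)$, and fix a minimal symmetric decomposition.
Let $\cA$ be the set of its points that lie in $\Gamma$, and let $\cY$ be the
set of its other points. The \emph{residual} is the partial sum
\begin{equation}\label{eq:residual}
\tP\eqdef\sum_{\vy\in\cY}c_{\vy}\vy^d\ \in\ \tT+\spn{\cA}_d
\subseteq\spn{\Gamma}_d,\qquad c_{\vy}\ne0 .
\end{equation}
Put $t\eqdef h(d)-|\cA|$. Our hypothesis says that
\begin{equation}\label{eq:short}
|\cY|\le t-1 .
\end{equation}
This notation remains in force for the rest of the proof, and $\rho_k$
abbreviates $\rho_k(\tP)$.

We use the generality of $\tT$ as follows. For fixed $\Gamma$ and $d$, the
arguments below involve finitely many constructible sets
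$\cF\subseteq\spn{\Gamma}_d$, and there are finitely many subsets $\cA$ of
$\Gamma$. We choose $\tT$ outside every sum $\cF+\spn{\cA}_d$ that is not
dense. Then
\begin{equation}\label{eq:generality}
\tP\in\cF\ \Longrightarrow\
\cF+\spn{\cA}_d\text{ is dense in }\spn{\Gamma}_d
\ \Longrightarrow\ \dim\cF\ge t .
\end{equation}

\subsection{Schemes disjoint from the complete intersection}
Call a set of nonnegative integers \emph{separated} if any two of its
elements differ by at least $e$.

\begin{lemma}[Separated degrees]\label{lem:windows}
Let $Z$ be a finite scheme disjoint from $\Gamma$, and let
$K\subseteq\{0,\ldots,d\}$ be separated. Then
\begin{equation}\label{eq:windows-scheme}
\len Z\ge\sum_{k\in K}\dim\bigl(\spn{Z}_k\cap\spn{\Gamma}_k\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:windows}
|\cY|\ge\sum_{k\in K}\rho_k .
\end{equation}
\end{lemma}
\begin{proof}
The forms in $(I_\Gamma)_e$ have no common zero outside $\Gamma$. A general
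one, say $f$, is therefore a nonzerodivisor on $S/I_Z$. Hence
\[
\dim\bigl(\spn{Z}_k\cap\spn{\Gamma}_k\bigr)
\le\dim\bigl(S/(I_Z+(f))\bigr)_k=h_Z(k)-h_Z(k-e).
\]
The intervals $(k-e,k]$ with $k\in K$ are disjoint, so summation gives
\eqref{eq:windows-scheme}. For $Z=\cY$, the intersection in degree $k$
contains $S_{d-k}\hook\tP$, which has dimension $\rho_k$.
\end{proof}

\begin{remark}[Relation to apolarity bounds]
Cutting an apolar scheme by a nonzerodivisor is the method of Ranestad and
Schreyer \cite{RS11} and of Carlini, Catalisano, and Geramita \cite{CCG12}.
We apply it only to the points outside $\Gamma$. Hilbert functions and
Cayley--Bacharach relations are also established tools for comparing two
decompositions; see, for example, \cite{AC20}.
\end{remark}

\subsection{Catalecticants of the residual}
The residual need not be general, because the decomposition may use arbitrary
coefficients on $\cA$. The next lemma limits how far this can lower its
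catalecticant ranks. Its proof is a tangent-space argument of Terracini type.

\begin{lemma}[Catalecticant bounds]\label{lem:catalecticant}
Let $0\le k\le d/2$.
\begin{enumerate}
\item We have $\rho_k\ge h(k)-|\cA|$.
\item Either $\rho_k=h(k)$, or
$2\rho_k\ge\min\{N,\ h(k)+h(d-k)-1\}-|\cA|$.
\end{enumerate}
In particular, if $d=D$, then
\begin{equation}\label{eq:half}
\rho_k\ge\min\{h(k),\,h(d-k),\,t/2\}\qquad(0\le k\le d).
\end{equation}
\end{lemma}
\begin{proof}
Put $\rho\eqdef\rho_k$, and let $\cF$ be the set of tensors in
$\spn{\Gamma}_d$ whose $k$th catalecticant has rank $\rho$. By
\eqref{eq:generality} and generic smoothness, $\cF$ has a smooth point
$\tP_0$ whose tangent space, together with $\spn{\cA}_d$, spans
$\spn{\Gamma}_d$. A tangent vector to the variety of bilinear forms of rank
$\rho$ pairs the left kernel and the right kernel to zero. Thus the tangent
space is annihilated by all products $FG$ with $F\in\Ann(\tP_0)_k$ and
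$G\in\Ann(\tP_0)_{d-k}$. For such $F$ and $G$ we conclude that
\begin{equation}\label{eq:product}
FG\text{ vanishes on }\cA\ \Longrightarrow\ FG\text{ vanishes on }\Gamma .
\end{equation}

The restrictions to $\Gamma$ of the forms in $\Ann(\tP_0)_k$ make up a space
of dimension $h(k)-\rho$. Apply \eqref{eq:product} with $G=F\ell^{d-2k}$,
where $\ell$ is a linear form without zeros on $\Gamma$. It shows that this
space restricts injectively to $\cA$, which proves (i).

For (ii), assume $\rho<h(k)$. By (i), we can choose
$F\in\Ann(\tP_0)_k\setminus I_\Gamma$ vanishing at $h(k)-\rho-1$ points of
$\cA$. Let $\Omega$ be the set of points of $\Gamma$ at which $F\ne0$.
Proposition~\ref{prop:classical}(ii) gives $|\Omega|\ge N-h(k)+1$. It also
shows that the restriction of $\Ann(\tP_0)_{d-k}$ to $\Omega$ has dimension
at least $\min\{|\Omega|,h(d-k)\}-\rho$. By \eqref{eq:product}, this space
restricts injectively to $\Omega\cap\cA$. Therefore
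\[
\min\{N-h(k)+1,\ h(d-k)\}-\rho\le|\cA|-h(k)+\rho+1,
\]
which is (ii).

If $d=D$, then $h(d)=N$, and \eqref{eq:duality} gives
$h(k)+h(d-k)-1\ge N$. Now \eqref{eq:half} follows from (ii) and
$\rho_k=\rho_{d-k}$.
\end{proof}

The proof of (i) does not use \eqref{eq:short}. With $\cA=\varnothing$ and
$k=1$, it gives $\rho_1(\tT)=h(1)=n$. Hence $\tT$ is concise.

\section{The seven-dimensional argument}\label{sec:seven}
In this section $\Gamma\subset\PP^6$ is cut out by six general quadrics, and
$d=D=6$. Thus $e=2$ and
\[
\bigl(h(0),\ldots,h(6)\bigr)=(1,7,22,42,57,63,64).
\]
Let $\cQ\eqdef(I_\Gamma)_2$. The quadrics of rank at most four in seven
variables form a cone of codimension six. Since $\cQ$ is a general
six-dimensional space, we may assume that
\begin{equation}\label{eq:rank-four}
\cQ\text{ contains no nonzero quadric of rank at most four.}
\end{equation}

For a hyperplane $\cQ'\subset\cQ$, let $X(\cQ')$ be the subscheme of $\PP^6$
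that it defines. One further quadric cuts this scheme in the reduced set
$\Gamma$. Hence $X(\cQ')$ is a curve, it is smooth along $\Gamma$, and each
of its components meets $\Gamma$. In particular, it has only finitely many
singular points.

\subsection{Reduction to a curve and a plane}

\begin{lemma}[Numerical restrictions]\label{lem:numerical}
We have $t\ge47$, and every quadric vanishing on $\cY$ belongs to $\cQ$.
Moreover, the restriction of $\cQ\cdot S_1$ to $\cY$ has dimension at most
$10$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:windows} with $K=\{0,2,4,6\}$. By \eqref{eq:half}, we obtain
\[
t-1\ge|\cY|\ge2+\min\{44,t\}.
\]
Thus $t\ge47$, and \eqref{eq:half} gives $\rho_2=22$. Consequently
$(I_\cY)_2\subseteq\Ann(\tP)_2=\cQ$.

Give $\CC^{\cY}$ the nondegenerate bilinear form
$(u,u')\mapsto\sum_{\vy}c_{\vy}u(\vy)u'(\vy)$. Let $\cH$ and $\cK$ be the
restrictions of $S_3$ and $\cQ\cdot S_1$ to $\cY$. The form has rank $\rho_3$
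on $\cH$. Since $\cQ$ annihilates $\tP$, we have
$\cK\subseteq\cH\cap\cH^\perp$. It follows that
\[
|\cY|=\dim\cH+\dim\cH^\perp\ge\rho_3+2\dim\cK .
\]
Lemma~\ref{lem:catalecticant}(i) gives $\rho_3\ge42-|\cA|=t-22$. Together
with \eqref{eq:short}, this yields $2\dim\cK\le21$.
\end{proof}

\begin{proposition}[Structure of the residual points]\label{prop:structure}
There is a hyperplane $\cQ'\subset\cQ$ such that the set
$\cY'\eqdef\cY\setminus X(\cQ')$ is of one of the following types:
\begin{enumerate}
\item $\cY'$ is empty;
\item $\cY'$ spans a projective line and $|\cY'|\ge6$;
\item $\cY'$ spans a projective plane and $|\cY'|\ge10$.
\end{enumerate}
Moreover, $\cQ'$ annihilates $\tR\eqdef\sum_{\vy\in\cY'}c_{\vy}\vy^6$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:numerical} and \eqref{eq:rank-four}, no nonzero quadric of
rank at most four vanishes on $\cY$. In particular, $\cY$ spans $\PP^6$.

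For $\vy\in\cY$, let $\cQ_{\vy}\subset\cQ$ be the hyperplane of quadrics
vanishing at $\vy$. Choose general $q_0,q\in\cQ$. Then $q_0$ has no zero on
$\cY$, and the function $u\eqdef q/q_0$ takes the same value at
$\vy,\vy'\in\cY$ only if $\cQ_{\vy}=\cQ_{\vy'}$.

Consider the pairs $(\ell,\ell')$ of linear forms with $q\ell=q_0\ell'$ on
$\cY$. By Lemma~\ref{lem:numerical}, they form a space of dimension at least
$14-10=4$. Since $\cY$ spans $\PP^6$, the form $\ell$ determines $\ell'$. For
two such pairs, the quadric $\ell_1\ell_2'-\ell_2\ell_1'$ vanishes on $\cY$
and has rank at most four, so it is zero. Unique factorization now gives one
scalar $\gamma$ such that $\ell'=\gamma\ell$ for every pair. Hence
$(u-\gamma)\ell=0$ on $\cY$ for four independent linear forms $\ell$.

The points of $\cY$ with $u\ne\gamma$ therefore lie in a projective plane.
The remaining points form a nonempty set, and they share one hyperplane
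$\cQ_{\vy}$, which we call $\cQ'$. Since $q-\gamma q_0\in\cQ'$, the set $\cY'$
consists exactly of the points with $u\ne\gamma$.

The space $\cQ'$ annihilates both $\tP$ and $\tP-\tR$, so it annihilates
$\tR$. Contracting $\tR$ by $q-\gamma q_0$ gives a relation
\begin{equation}\label{eq:quartic-relation}
\sum_{\vy\in\cY'}c'_{\vy}\vy^4=0,\qquad c'_{\vy}\ne0 .
\end{equation}
Any five distinct points have independent fourth powers. Thus a nonempty
$\cY'$ has at least six points.

Finally, suppose that $\cY'$ spans a plane and $|\cY'|\le9$. By
\eqref{eq:quartic-relation}, the restriction of $S_2$ to $\cY'$ is isotropic
for a nondegenerate bilinear form. Hence $h_{\cY'}(2)\le4$, and two
independent conics contain $\cY'$. They have at least six common points, so
they share a line. Exactly one point of $\cY'$ lies off this line. The fourth
power of the equation of the line then contradicts
\eqref{eq:quartic-relation}.
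\end{proof}

\begin{lemma}[Parameters of the part off the curve]\label{lem:parameters}
Fix $\cQ'$. In the three cases of Proposition~\ref{prop:structure}, the
tensor $\tR$ belongs to a constructible family, depending only on $\cQ'$ and
the case, of dimension at most $b=0$, $8$, and $13$, respectively. In
particular, $b\le|\cY'|+3$.
\end{lemma}
\begin{proof}
Write $X\eqdef X(\cQ')$. In case (i) the family is $\{0\}$. In the other
cases, take all tensors annihilated by $\cQ'$ that are supported on a line
$\Pi\not\subset X$ or on a plane $\Pi$, respectively. If $\Pi$ misses $X$,
then $\cQ'|_\Pi$ generates every sextic form on $\Pi$, and the tensor is zero.
We may therefore assume that $\Pi$ meets $X$.

The lines meeting $X$ depend on $1+5$ parameters. A nonzero binary quadric
annihilates a two-dimensional space of sextic tensors. This gives the bound
$8$.

For a plane, the space $\cQ'|_\Pi$ is nonzero, and there are three
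possibilities.

If it contains two coprime conics, it annihilates a space of dimension at
most $4$. The planes meeting $X$ depend on $1+8$ parameters, for a total of
$13$.

If it is spanned by one conic, that conic is a subscheme of $X$. It is
reduced, because $X$ has finitely many singular points. Only finitely many
planes occur in this way, and a conic annihilates a space of dimension $13$.

Otherwise $\cQ'|_\Pi$ contains two independent conics and has a common linear
factor. It then annihilates a space of dimension at most $8$. The plane
contains one of the finitely many lines of $X$, so it depends on $4$
parameters. The total is $12$.
\end{proof}

\subsection{Exclusion of the residual and conclusion}

\begin{lemma}[A length bound]\label{lem:length}
Let $Z$ be a finite scheme disjoint from $\Gamma$, and put
$\cE_k\eqdef\spn{Z}_k\cap\spn{\Gamma}_k$. If $\dim\cE_6\ge22$, then
\[
\len Z\ge2\dim\cE_6+16 .
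\]
\end{lemma}
\begin{proof}
Contraction by a quadric without zeros on $\Gamma$ maps $\spn{\Gamma}_6$ onto
$\spn{\Gamma}_4$, with kernel of dimension $64-57=7$. It maps $\cE_6$ into
$\cE_4$. Hence $\dim\cE_4\ge\dim\cE_6-7$.

Suppose that $\dim\cE_2<22$. Then some quadric in $I_Z$ lies outside $\cQ$.
By Proposition~\ref{prop:classical}(ii), it is nonzero at $43$ or more points
of $\Gamma$, and contraction by it has rank at least $43$ on
$\spn{\Gamma}_6$. The kernel contains $\cE_6$, so $\dim\cE_6\le21$, a
contradiction.

Thus $\dim\cE_2=22$ and $\dim\cE_0=1$. Apply \eqref{eq:windows-scheme} with
$K=\{0,2,4,6\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
By Lemma~\ref{lem:upper}, it suffices to contradict \eqref{eq:short}. Take
$\cQ'$, $\cY'$, and $b$ as above, and put $a\eqdef|\cY|-|\cY'|$. By
Lemma~\ref{lem:parameters}, we have
\begin{equation}\label{eq:ab}
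a+b\le|\cY|+3\le t+2 .
\end{equation}
Let $\cF$ be the set of all tensors in $\spn{\Gamma}_6$ of the form
\begin{equation}\label{eq:family}
\tR+\sum_{i=1}^ac_i\vy_i^6,\qquad \vy_i\in X(\cQ')\setminus\Gamma .
\end{equation}
Here $\cQ'$ ranges over the hyperplanes of $\cQ$, and $\tR$ ranges over the
family in Lemma~\ref{lem:parameters} for the case at hand. Since
$\tP\in\cF$, we have $\dim\cF\ge t$ by \eqref{eq:generality}. The pairs
$(\cQ',\tR)$ depend on at most $5+b$ parameters. We can therefore fix one
pair for which the tensors \eqref{eq:family} lying in $\spn{\Gamma}_6$ form a
set of dimension at least $t-5-b$.

Consider the variety of parameters $(c_i,\vy_i)$ that give these tensors.
Choose an irreducible component whose image has dimension at least $t-5-b$,
and take a general point of it. If $\vy_i$ is a singular point of $X(\cQ')$,
then it is constant on the component, since the singular locus is finite.
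Every other $\vy_i$ can move only along the curve. Let $Z$ be the union of
the singular points among the $\vy_i$ and the length-two subschemes of the
curve at the other $\vy_i$. Then $Z$ is disjoint from $\Gamma$ and has length
at most $2a$.

The differential of \eqref{eq:family} on this component takes values in
$\spn{Z}_6\cap\spn{\Gamma}_6$. By generic smoothness, this intersection has
dimension at least
\[
t-5-b\ge47-5-13>22 .
\]
Lemma~\ref{lem:length} now gives $2a\ge2(t-5-b)+16$, that is, $a+b\ge t+3$.
This contradicts \eqref{eq:ab}. Hence $s_\FF(\tT)=64$, while
$r_\FF(\tT)\le63$.
\end{proof}

\section{Large orders in a fixed dimension}\label{sec:large}
To obtain a large gap we need many relations in degree $d-1$. In the first
two subsections all degrees $e_i$ equal $e$, and
\[
j\eqdef D-d\ge1 .
\]
If $j<e$, then Proposition~\ref{prop:classical}(i) gives
\begin{equation}\label{eq:gap}
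h(d)-h(d-1)=h(j)-h(j-1)=\binom{j+m-1}{m-1}.
\end{equation}

\subsection{Residuals with small $t$}
When $d<D$, Lemma~\ref{lem:catalecticant}(ii) is too weak for small $t$. In
that range we use degrees below $e$, where $\Gamma$ satisfies no equation.

\begin{lemma}[A low-degree catalecticant]\label{lem:low-degree}
If $j\le k\le d$ and $2k+j\le e$, then
\[
\rho_k\ge\min\{t/2,\ \sigma_k-\sigma_j\}.
\]
\end{lemma}
\begin{proof}
We may assume that $\Ann(\tP)_k\ne0$. Write
$\tP=\sum_{\vv\in\Gamma}\lambda_{\vv}\vv^d$. For $F\in\Ann(\tP)_k$,
Proposition~\ref{prop:classical}(iii) gives $G_F\in S_{k+j-1}$ with
\[
\lambda_{\vv}F(\vv)=\mu_{\vv}G_F(\vv)\qquad(\vv\in\Gamma).
\]
For two such forms, $FG_{F'}-F'G_F$ vanishes on $\Gamma$ and has degree less
than $e$, so it is zero. Thus $G_F/F$ is the same rational function for all
nonzero $F$. Write it in lowest terms as $G_0/F_0$, with $F_0\in S_i$ and
$G_0\in S_{i+j-1}$.

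Let $\Omega_0$ be the zero set of $F_0$ on $\Gamma$. Let $\Omega_1$ be the
set of other points of $\Gamma$ at which
$\lambda_{\vv}\ne\mu_{\vv}G_0(\vv)/F_0(\vv)$. Every $F\in\Ann(\tP)_k$ is
divisible by $F_0$, and $F/F_0$ vanishes on $\Omega_1$. Since some such $F$
is nonzero, Proposition~\ref{prop:classical}(ii) gives
\begin{equation}\label{eq:low-rank}
\rho_k\ge\sigma_k-\sigma_{k-i}+|\Omega_1| .
\end{equation}
If $k-i<j$, this proves the lemma. Assume from now on that $k-i\ge j$.

Put $\Omega\eqdef\Omega_0\cup\Omega_1$. We have
\[
\tP\in\sum_{\vv\in\Gamma\setminus\Omega}
\mu_{\vv}\frac{G_0(\vv)}{F_0(\vv)}\,\vv^d+\spn{\Omega}_d .
\]
We count the tensors of this form with $i$, $\Omega_0$, and $\Omega_1$ fixed.
Up to a scalar, $F_0$ depends on $\sigma_i-|\Omega_0|-1$ parameters. For
fixed $F_0$, the tensors form a linear space. The numerators in $F_0S_{j-1}$
contribute only elements of $\spn{\Omega}_d$, by
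Proposition~\ref{prop:classical}(iii). The dimension of the space is
therefore at most $\sigma_{i+j-1}-\sigma_{j-1}+|\Omega|$. By
\eqref{eq:generality}, we obtain
\[
t\le(\sigma_i-\sigma_0)+(\sigma_{i+j-1}-\sigma_{j-1})+|\Omega_1| .
\]
The difference $\sigma_{a+i}-\sigma_a$ is nondecreasing in $a$. Each of the
two differences above is thus at most $\sigma_k-\sigma_{k-i}$, and
\eqref{eq:low-rank} gives $t\le2\rho_k$.
\end{proof}

\subsection{The unbounded gap}
Let $U_1,\ldots,U_m$ be independent and uniform on $[0,1]$, and set
\[
p_i\eqdef\Pr\{U_1+\cdots+U_m\le m/2-i\}\le1/2 .
\]

\begin{lemma}[A tail estimate]\label{lem:tails}
If $m\ge17$, then $\frac12+2(p_1+p_2+p_3)>1.007$.
\end{lemma}
\begin{proof}
For $m=17$, inclusion--exclusion gives
\[
p_i=\frac1{17!}\sum_{a=0}^{8-i}(-1)^a\binom{17}{a}
\Bigl(\frac{17}2-i-a\Bigr)^{17}.
\]
Evaluation shows that $p_1>0.2020$, $p_2>0.0465$, and $p_3>0.0054$.

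The centered sum has an even unimodal density. Among all intervals of a given
length, the centered one therefore has the largest probability. Conditioning
on one additional summand shows that $p_i$ is nondecreasing in $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Fix $m=n-1\ge17$, and put
\[
\tau_0\eqdef\frac{4^{-m}}{m!},\qquad \eta\eqdef\frac{\tau_0}{1000}.
\]
Given a large $d$, let $e$ be the least integer with $m(e-1)-d\ge\eta e$.
Then $N=e^m$ and $\eta e\le j\le2\eta e$. By \eqref{eq:gap}, the difference
$h(d)-h(d-1)$ is at least $c_nd^{\,n-2}$ for some $c_n>0$. In view of
Lemma~\ref{lem:upper}, it suffices to contradict \eqref{eq:short}. Write
$t=\tau N$, so that $0<\tau\le1$.

First take $k=\lfloor e/3\rfloor$. Since $j\le e/6$, we have
$\sigma_k-\sigma_j\ge\tau_0N$ for large $d$. The set $\{k,d-k\}$ is
separated. Hence \eqref{eq:windows} and Lemma~\ref{lem:low-degree} give
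\[
|\cY|\ge\min\{t,\,2\tau_0N\}.
\]
By \eqref{eq:short}, we must have $\tau>2\tau_0$.

Next put $k_i\eqdef\lfloor d/2\rfloor-ie$ for $0\le i\le3$. By
Proposition~\ref{prop:classical}(i), every increment $h(k)-h(k-1)$ is at most
$N/e$. Combining this with \eqref{eq:duality} gives
\[
h(k_i)+h(d-k_i)-1\ge N-jN/e\ge(1-2\eta)N .
\]
The same description of $h$ shows that
$h(\lfloor D/2\rfloor-ie)/N\to p_i$ as $e\to\infty$. Since $D-d\le2\eta e$,
we obtain $h(k_i)/N\ge p_i-\eta-o(1)$. Also $N-|\cA|\ge t$. Thus
Lemma~\ref{lem:catalecticant}(ii) yields
\[
\rho_{k_i}/N\ge\min\{p_i,\tau/2\}-\eta-o(1)\ge\tau p_i-\eta-o(1).
\]

The seven degrees $k_3,k_2,k_1,k_0,d-k_1,d-k_2,d-k_3$ are separated, and
$p_0=1/2$. By \eqref{eq:windows} and Lemma~\ref{lem:tails}, we have
\[
|\cY|/N\ge1.007\,\tau-7\eta-o(1).
\]
Since $0.007\,\tau>14\eta$, the right side exceeds $\tau$ for large $d$. This
contradicts \eqref{eq:short}. Hence $s_\FF(\tT)=h(d)$ and
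$\Delta_\FF(\tT)\ge h(d)-h(d-1)$.
\end{proof}

\begin{remark}[Optimality of the exponent]\label{rem:optimal}
Suppose that a symmetric tensor $\tT$ has an $r$-term decomposition of the
form \eqref{eq:cp}. Choose a linear form $\ell$ that vanishes at no $\vv_i$.
Then $\ell$ annihilates
\[
\tT-\sum_i\frac{\ell(\vw_i)}{\ell(\vv_i)}\,\vv_i^d ,
\]
so this tensor is supported on a space of dimension $n-1$. Consequently
$s(\tT)\le r+\binom{d+n-2}{n-2}$. For fixed $n\ge18$, the largest saving
attainable with decompositions \eqref{eq:cp} therefore has order exactly
$d^{\,n-2}$.
\end{remark}

\subsection{One dimension for all orders from fifteen on}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
We choose degrees with $D=d$, so that $h(d)=N$ and $h(d-1)=N-1$. Let $\alpha$
be uniform on $\prod_i\{0,\ldots,e_i-1\}$, and put
$\xi\eqdef|\alpha|-d/2$. This random variable is symmetric. Summing its tail
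probabilities, for either parity of $d$, gives
\[
\sum_{k=0}^d\min\Bigl\{\frac{h(k)}N,\frac{h(d-k)}N,\frac12\Bigr\}
=\EE|\xi|+\frac12 .
\]
Now add the inequalities \eqref{eq:windows} for the $e$ residue classes
modulo $e$. Using \eqref{eq:half} and $t\le N$, we get
\[
e\,|\cY|\ge\sum_{k=0}^d\rho_k\ge t\Bigl(\EE|\xi|+\frac12\Bigr).
\]
Thus \eqref{eq:short} is impossible whenever
\begin{equation}\label{eq:mean}
\EE|\xi|\ge e-\tfrac12 .
\end{equation}

For $15\le d\le71$, take $m=d$ quadrics, so that $n\le72$. When $d=15$, we
have $\EE|\xi|=15\binom{14}7/2^{15}>3/2$. By Jensen's inequality, this mean
is nondecreasing in $d$.

For $d\ge72$, put $e\eqdef\lfloor d/36\rfloor+1$ and
$m\eqdef\lceil d/(e-1)\rceil\le54$. Take $e_1=\cdots=e_{m-1}=e$, and choose
$e_m\in\{2,\ldots,e\}$ so that $D=d$. At least $36$ of the degrees equal $e$,
whence $\EE\xi^2\ge3(e^2-1)$. A discrete uniform distribution has negative
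fourth cumulant, so $\EE\xi^4\le3(\EE\xi^2)^2$. H\"older's inequality gives
\[
\EE|\xi|\ge\frac{(\EE\xi^2)^{3/2}}{(\EE\xi^4)^{1/2}}
\ge\sqrt{e^2-1}\ge e-\tfrac12 .
\]
In both ranges \eqref{eq:mean} holds. Therefore $s_\FF(\tT)=N$ and
$r_\FF(\tT)\le N-1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
A Cayley--Bacharach relation in degree $d-1$ always shortens a CP
decomposition. For general tensors on the complete intersections above, it
does not shorten the symmetric one. This lowers the dimension of the known
counterexamples to Comon's conjecture from $27$ to $7$, and it makes the gap
unbounded in dimension $18$. Two questions remain.

\begin{problem}
Does Comon's conjecture fail in some dimension $n\in\{3,4,5,6\}$? For fixed
$n$, is $\Delta_\CC(\tT)=O(d^{\,n-2})$ for all $\tT\in\Sym^d(\CC^n)$?
\end{problem}

\end{document}
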